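# Reflections at infinity: when do partitions classify all symmetric diffusion extensions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fukushima proved that, on a Lipschitz domain with finitely many Liouville branches, the symmetric conservative diffusion extensions of time-changed reflecting Brownian motion correspond to the partitions of the ends. We find the necessary and sufficient condition for a classification by partitions, for every transient irreducible strongly local regular Dirichlet form. Under this condition we list all extensions, also when the boundary is infinite. When it fails, there are extensions that diffuse along an interval at infinity. For a compact Ahlfors regular boundary in the resistance metric, the condition holds exactly when the dimension is at most one. For a half-space with infinitely many conical Liouville branches, it holds exactly when the conductances of the branches are bounded below.

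## 1. Introduction

### 1.1 Previous results

For a domain $D\subset\mathbb R^d$, let $\mathrm{BL}(D)=\{u\in L^2_{\rm loc}:|\nabla u|\in L^2\}$, and let $H^1_e(D)$ be the extended Sobolev space. A Lipschitz domain is *Liouville* if its reflecting Brownian motion (RBM) is transient and $\mathrm{BL}(D)=H^1_e(D)\oplus\mathbb R$.

Suppose that, outside a ball, a Lipschitz domain consists of $N<\infty$ Liouville domains with disjoint closures. Time-change its RBM so that the symmetrizing measure is finite. Chen and Fukushima [CF18, Theorem 5.1] proved that every symmetric conservative diffusion extension is obtained by partitioning the $N$ ends and gluing each block to a point. A one-ended case was treated in [CF09]. Extensions to a countable boundary *specified in advance* are studied in [CF12, Chapter 7].

For metric graphs, Kostenko, Mugnolo and Nicolussi [KMN] described all Markovian extensions when there are finitely many ends of finite volume. They left the case of infinitely many ends for future work. Other work parametrizes Markovian extensions by Dirichlet forms on a boundary [Sil, KLSS], or treats those dominated by the reflected semigroup [KLSSW]; see the survey [KLS]. These results do not decide when partitions account for all diffusion extensions. That is the question answered here.

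### 1.2 Setting

Let $E$ be a locally compact separable metric space and $m$ a probability measure of full support. Let $(\mathcal E,\mathcal F)$ be a regular, strongly local, irreducible, transient Dirichlet form on $L^2(m)$, with diffusion $X=(X_t,\zeta,\mathbf P_x)$.

Energy measures are normalized by $\Gamma(u)(E)=\mathcal E(u)$, and $\mathcal E_1(u)=\mathcal E(u)+\|u\|_2^2$. Functions are taken quasi-continuous. A subscript $b$ means "bounded", and $|A|$ is the Lebesgue (outer) measure of $A\subset\mathbb R$.

Put $u^{(k)}=(-k)\vee u\wedge k$. The active reflected Dirichlet space is
$$\mathcal R=\Big\{u\in L^2(m):u^{(k)}\in\mathcal F_{\rm loc}\text{ for all }k,\quad \mathcal E(u):=\sup_k\Gamma(u^{(k)})(E)<\infty\Big\}.$$
For a transient RBM time-changed by a bounded, strictly positive probability density $f$, we have
$$E=\overline D,\quad m=f\,dx,\quad \mathcal E(u)=\tfrac12\int_D|\nabla u|^2,\quad \mathcal F=H^1_e(D)\cap L^2(m),\quad \mathcal R=\mathrm{BL}(D)\cap L^2(m).$$

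**Extensions.** An *extension* of $X$ is an $m$-symmetric conservative diffusion $Y$ on a Lusin space $\widehat E$ such that $E$ is an open subset of $\widehat E$, $m(\widehat E\setminus E)=0$, and $Y$ killed on leaving $E$ is $X$. Exceptional sets of starting points are disregarded throughout.

As in [CF18], we identify extensions with the same Dirichlet form $(Q,\mathcal D)$. Such extensions are quasi-homeomorphic [CF18, Theorem 8.2]. One always has $\mathcal D\subset\mathcal R$ and $Q\ge\mathcal E$ (Proposition 2.1). We call $Q-\mathcal E$ the *boundary energy*.

**The boundary.** For $u\in\mathcal R$, the limit
$$\gamma u=\lim_{t\uparrow\zeta}u(X_t)$$
exists $\mathbf P_m$-a.s. (Lemma 2.2). The closure of the algebra $\gamma\mathcal R_b$ in $L^\infty(\mathbf P_m)$ is isometrically isomorphic to $C(\Delta)$ for a compact Hausdorff space $\Delta$. This is the probabilistic form of Royden's harmonic boundary.

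When $\gamma u$ is bounded, let $\hat u\in C(\Delta)$ be the corresponding function. Then **$\hat u(\Delta)$ is the support of the law of $\gamma u$.** The resistance metric on $\Delta$ is
$$R(a,b)=\sup\{|\hat u(a)-\hat u(b)|^2:u\in\mathcal R_b,\ \mathcal E(u)\le1\}\in[0,\infty].$$
For RBM, neither $\Delta$ nor $R$ depends on $f$.

**Gluings.** For a partition $\Pi$ of $\Delta$, let $\mathcal D^\Pi$ be the $\mathcal E_1$-closure of
$$\{u\in\mathcal R_b:\hat u\text{ is constant on each block of }\Pi\}.$$
The form $(\mathcal E,\mathcal D^\Pi)$ defines an extension $X^\Pi$, called a *gluing*. A set is *saturated* if it is a union of blocks. We call $\Pi$ *profinite* if any two distinct blocks are separated by a saturated clopen set.

Each clopen $A\subset\Delta$ has an approach probability $\varphi_A\in\mathcal R_b$, the harmonic function with $\hat\varphi_A=1_A$ (see Section 2).

### 1.3 New results

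**Theorem A.** *The following are equivalent.*

- (a) *Every extension of $X$ is a gluing.*
- (b) *Every extension of $X$ has zero boundary energy.*
- (c) *No $u\in\mathcal R_b$ has $\hat u(\Delta)=[0,1]$.*
- (d) *$|\hat u(\Delta)|=0$ for every $u\in\mathcal R_b$.*

*Call $X$ **tame** if these conditions hold, and **wild** otherwise.*

*If $X$ is tame, then $\Delta$ is metrizable and totally disconnected, and $\gamma u$ is bounded for every $u\in\mathcal R$. The map $\Pi\mapsto X^\Pi$ is a bijection from the profinite partitions of $\Delta$ onto the extensions of $X$. For such $\Pi$, the process $X^\Pi$ can be realized on $E\sqcup(\Delta/\Pi)$, and*
$$\begin{aligned}\mathcal D^\Pi&=\{u\in\mathcal R:\hat u\text{ is constant on each block}\}\\&=\overline{\operatorname{span}}\big(\mathcal F\cup\{\varphi_A:A\text{ saturated and clopen}\}\big).\end{aligned}\tag{1}$$

*If $X$ is wild, then for every $\beta>0$ it has an extension on $E\sqcup[0,1]$ with form*
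$$\mathcal E(u)+\beta\int_0^1\big|(u|_{[0,1]})'\big|^2\,dt.$$
*These extensions are pairwise distinct.*

**Corollary B.** *If $\Delta$ has $N<\infty$ points, the number of extensions is the Bell number $B_N$. Otherwise it is $2^{\aleph_0}$.*

Under the hypotheses of [CF18], Propositions 3.1 and 3.2 there show that $\Delta$ is the set of $N$ ends. Condition (d) is then trivial, and Theorem A gives their classification.

The next theorem gives metric criteria for tameness. Hausdorff measure, Hausdorff dimension and upper box dimension all refer to $R$.

**Theorem C.**

1. *If $\Delta$ is a countable union of sets of finite $\mathcal H^1$-measure, then $X$ is tame.*
2. *If $\operatorname{diam}_R\Delta=\infty$, or if some $R$-compact $K\subset\Delta$ satisfies $2\dim_HK>1+\overline{\dim}_BK$, then $X$ is wild.*
3. *The threshold in part 2 is sharp. Whenever $0<s<t$ and $2s<1+t$, there is a tame $X$ with $(\Delta,R)$ compact, $\dim_H\Delta=s$ and $\overline{\dim}_B\Delta=t$.*

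*In particular, if $(\Delta,R)$ is compact and Ahlfors $s$-regular, then $X$ is tame if and only if $s\le1$.*

Both alternatives occur for RBM with infinitely many Liouville branches. Let $d\ge3$, $a_n\ge1$, and $\theta_n>0$ with $\sum\theta_n<\infty$. Put
$$p_1=q_1=0,\qquad p_{n+1}=p_n+2(a_n+a_{n+1}),\qquad q_{n+1}=q_n+2(\theta_n+\theta_{n+1}).$$
Attach to $H=\{x_d<0\}$ the disjoint truncated cones
$$C_n=\{(x',x_d):x_d\ge0,\ |x'-(p_n+q_nx_d)e_1|<a_n+\theta_nx_d\}.$$
Then $D=H\cup\bigcup_nC_n$ is a Lipschitz domain.

The half-space and the interiors of the $C_n$ are unbounded uniform domains, hence Liouville [CF09, Theorem 3.5]. So each $u\in\mathrm{BL}(D)$ has unique constants $c_n(u)$ and $c_\infty(u)$ with $u-c_n(u)\in H^1_e(C_n)$ and $u-c_\infty(u)\in H^1_e(H)$.

**Theorem D.** *Let $X$ be the time-changed RBM on $\overline D$, and put $\kappa_n=\theta_na_n^{d-2}$.*

1. *If $\inf\kappa_n>0$, then $X$ is tame. Its extensions correspond bijectively to the partitions of $\mathbb N\cup\{\infty\}$ in which every block not containing $\infty$ is finite. Their forms are $\frac12\int_D|\nabla u|^2$ on*
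$$\{u\in\mathrm{BL}(D)\cap L^2(m):n\mapsto c_n(u)\text{ is constant on each block}\}.$$
2. *If $\inf\kappa_n=0$, then $X$ is wild. Moreover, every compact space $K$ with a form $\mathcal K$ as in Lemma 3.1, for example the Sierpiński gasket, occurs as a boundary: there is an extension on $\overline D\sqcup K$ with form $\frac12\int_D|\nabla u|^2+\mathcal K(u|_K)$, and every function in the domain of $\mathcal K$ occurs as some $u|_K$.*

## 2. Extensions and boundary values

We use the following standard facts from [FOT, CF12].

**(F1)** A symmetric right process on a Lusin space has a quasi-regular Dirichlet form, to which the regular theory transfers. Strong locality corresponds to continuous paths without killing inside. Quasi-continuous functions are continuous along the paths of such a process.

**(F2)** Let $Y$ have form $(Q,\mathcal D)$, let $G$ be open, and let $\sigma$ be the exit time from $G$. The part on $G$ has domain $\mathcal D_G=\{u\in\mathcal D:u=0\text{ q.e. off }G\}$. For regular forms this is the closure of $\mathcal D\cap C_c(G)$. For $u\in\mathcal D$,
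$$u-\mathbf E_\cdot[e^{-\sigma}u(Y_\sigma)]\in\mathcal D_G.$$
The function $\mathbf E_\cdot[u(Y_\sigma);\sigma<\infty]$ lies in the extended Dirichlet space, equals $u$ q.e. off $G$, and has energy at most $Q(u)$. See [FOT, §§4.3, 4.4, 4.6].

**(F3)** For a strongly local form, the image of $\Gamma(u)$ under $u$ is absolutely continuous with respect to Lebesgue measure, and $\Gamma(g\circ u)=g'(u)^2\Gamma(u)$ for Lipschitz $g$. This is due to Bouleau and Hirsch [BH, Chapter I]; see also [CF12, Theorem 4.3.8]. The idea of using it to exclude boundary energy comes from [CF18].

**(F4)** $(\mathcal E,\mathcal R)$ is a Dirichlet form extending $(\mathcal E,\mathcal F)$, and $\mathcal F_b\mathcal R_b\subset\mathcal F$ [CF12, §§6.2, 6.6].

Call a Dirichlet form $(Q,\mathcal D)$ on $L^2(m)$ *admissible* if:

- **(E1)** it extends $(\mathcal E,\mathcal F)$, and $\mathcal F_b\mathcal D_b\subset\mathcal F$;
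- **(E2)** $1\in\mathcal D$ and $Q(1)=0$;
- **(E3)** $Q(u,v)=0$ whenever $u,v\in\mathcal D$ and $uv=0$.

By (F3), $\Gamma(u)$ does not charge $\{u=0\}$. Hence (E3) holds for every strongly local quasi-regular form, and also for $(\mathcal E,\mathcal R)$. In particular $(\mathcal E,\mathcal R)$ is admissible.

Fix relatively compact open sets $U_k\uparrow E$ with $\overline{U_k}\subset U_{k+1}$. Fix $\psi_k\in\mathcal F\cap C_c(U_{k+1})$ with $0\le\psi_k\le1$ and $\psi_k=1$ on $U_k$. Set $\psi_0=0$ and $U_k=\emptyset$ for $k\le0$.

The next proposition is a version of the regular representation of Silverstein extensions [CF12, §6.6].

**Proposition 2.1.** *The forms of extensions are exactly the admissible forms. Each satisfies $\mathcal D\subset\mathcal R$ and $Q\ge\mathcal E$.*

*Proof.* The form of an extension satisfies (E1) by (F2), (E2) by conservativeness and finiteness of $m$, and (E3) by strong locality.

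Let $\Gamma^Q$ be its energy measure and let $u\in\mathcal D_b$. Then $v=\psi_ku\in\mathcal F$, so $u\in\mathcal F_{\rm loc}$. For $\phi\in\mathcal F\cap C_c(E)$,
$$\int\phi\,d\Gamma^Q(v)=Q(v,\phi v)-\tfrac12Q(v^2,\phi)=\int\phi\,d\Gamma(v).$$
By locality, $\Gamma^Q(u)|_E=\Gamma(u)$. Thus $Q(u)=\mathcal E(u)+\Gamma^Q(u)(\widehat E\setminus E)$, and truncation gives the second assertion.

Conversely, let $(Q,\mathcal D)$ be admissible. We first show that $\mathcal D\cap C_b(E)$ is dense in $\mathcal D$, by the Meyers–Serrin argument. Let $u\in\mathcal D_b$ and $\varepsilon>0$. By (E1) and (F2), choose
$$v_k\in\mathcal F\cap C_c(U_{k+1}\setminus\overline{U_{k-2}})\quad\text{with}\quad \mathcal E_1\big(v_k-(\psi_k-\psi_{k-1})u\big)^{1/2}<\varepsilon2^{-k}.$$
The locally finite sum $v=\sum_{k\ge1} v_k$ is continuous, and $v-u\in\mathcal F$ has norm less than $\varepsilon$. Truncating $v$ proves the density.

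Choose a countable set $S\subset\mathcal D\cap C_b(E)$ which is dense in $\mathcal D$ and contains a uniformly dense subset of $C_c(E)$. The map $x\mapsto(s(x))_{s\in S}$ embeds $E$ in $\mathbb R^S$. Its closure $\widehat E$ is compact and metrizable. The set $E$ is open in $\widehat E$, being dense and locally compact.

By Stone–Weierstrass, $Q$ is regular on $\widehat E$. By (E2) and (E3), its Hunt process is a conservative diffusion. By (E1), $\mathcal D\cap C_c(E)=\mathcal F\cap C_c(E)$, so its part on $E$ is $X$. ∎

**Lemma 2.2.** *For $u\in\mathcal R$, the limit $\gamma u$ exists and is finite a.s. Moreover:*

1. *$\gamma u=0$ if and only if $u\in\mathcal F$.*
2. *If $u_n\to u$ in $\mathcal R$, then $\gamma u_n\to\gamma u$ a.s. along a subsequence.*
3. *For $u\in\mathcal R_b$, the harmonic function $h=\mathbf E_\cdot[\gamma u]$ lies in $\mathcal R_b$, with $\gamma h=\gamma u$ and $\mathcal E(h)\le\mathcal E(u)$.*
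4. *If $\mathcal E(u)=0$, then $u$ is constant.*

*Proof.* The function $\mathbf P_\cdot(\zeta=\infty)\in L^2(m)$ is invariant under the semigroup of $X$. It therefore lies in $\mathcal F$ and has zero energy, so it vanishes by transience.

Realize $X$ as the part of the extension $Y$ associated with $(\mathcal E,\mathcal R)$. Then $\zeta=\sigma<\infty$, and $\gamma u=u(Y_\sigma)$ by (F1). Parts 1 and 3 follow from (F2). Part 2 follows from q.e. convergence along a subsequence.

For part 4, let $A=\{u>t\}$. The indicator $1_A$ is an $L^2$-limit of Lipschitz functions of $u$, all of zero energy, so $1_A\in\mathcal R$. By (E1) and (E3), $1_Av\in\mathcal F$ and $\mathcal E(1_Av,1_{A^c}v)=0$ for all $v\in\mathcal F_b$. Thus $A$ is invariant [FOT, Theorem 1.6.1], and hence trivial. ∎

The map $\gamma$ respects sums, products and composition with Lipschitz functions. By part 1, each $\mathcal D^\Pi$ contains $\mathcal F$. It is the closure of a Markovian subspace of $\mathcal R$ containing $1$, so $(\mathcal E,\mathcal D^\Pi)$ is admissible.

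To construct $\varphi_A$ for clopen $A$, choose $u\in\mathcal R_b$ with $\|\hat u-1_A\|_\infty<1/3$ and apply part 3 to $0\vee(3u-1)\wedge1$.

**Lemma 2.3.** *In the construction of Proposition 2.1, put $\Delta_S=\{(\hat s(a))_{s\in S}:a\in\Delta\}$. Then $\Delta_S\subset\widehat E\setminus E$, and the rest of $\widehat E\setminus E$ is polar.*

*Proof.* We have $Y_\sigma=(\gamma s)_{s\in S}$. The support of its law is $\Delta_S$, which therefore lies in the closed set $\widehat E\setminus E$.

For $z\in\widehat E\setminus(E\cup\Delta_S)$, choose $v\in\mathcal D\cap C(\widehat E)$ with $v(z)\ne0$ and $v=0$ on $\Delta_S$. Then $\gamma v=0$, so $v\in\mathcal F$. Hence $\{v\ne0\}\setminus E$ is polar. Countably many such sets cover $\widehat E\setminus(E\cup\Delta_S)$. ∎

## 3. The classification

**Lemma 3.1 (attaching a boundary diffusion).** *Let $(\mathcal K,\mathcal G)$ be a strongly local regular Dirichlet form on a compact metric space $K$, with $\mathcal G\subset C(K)$ and*
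$$(\max g-\min g)^2\le C\,\mathcal K(g),\qquad g\in\mathcal G.\tag{2}$$
*Let $\pi:\Delta\to K$ be a continuous surjection. Define*
$$\mathcal D=\{u\in\mathcal R:\gamma u\text{ is bounded and }\hat u=g_u\circ\pi\text{ for some }g_u\in\mathcal G\},$$
$$Q(u)=\mathcal E(u)+\mathcal K(g_u).$$
*Then $(Q,\mathcal D)$ is admissible. If the functions $g_u$ separate the points of $K$, the extension can be realized on $E\sqcup K$, with $u|_K=g_u$.*

*Proof.* Since $\pi$ is onto, $g_u$ is determined by $u$. The Markov property and (E2) are inherited from $\mathcal E$ and $\mathcal K$. Property (E1) follows from Lemma 2.2(1) and (F4). If $uv=0$, then $g_ug_v=0$, which gives (E3).

For closedness, let $(u_n)$ be $Q_1$-Cauchy, with limit $u$ in $\mathcal R$. Pass to a subsequence with $\gamma u_n\to\gamma u$ a.s., and fix $z_0\in K$. By (2), the functions $g_{u_n}-g_{u_n}(z_0)$ converge uniformly and in $\mathcal G$. Hence $\gamma u_n-g_{u_n}(z_0)$ converges in $L^\infty$, so the constants $g_{u_n}(z_0)$ converge too. Thus $g_{u_n}$ converges uniformly and in $\mathcal G$ to some $g$, and $\hat u=g\circ\pi$. So $u\in\mathcal D$ and $Q_1(u_n-u)\to0$.

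If the $g_u$ separate points, then by (2) so do the $g_s$ for $s$ in the dense set $S$. Hence $z\mapsto(g_s(z))_{s\in S}$ is a homeomorphism of $K$ onto $\Delta_S$, and Lemma 2.3 applies. The identity $u|_K=g_u$ holds for $u\in S$ and extends by density. ∎

The closed graph argument in the next lemma parallels one used for graphs in [GHKLW].

**Lemma 3.2.** *Assume* (c). *Then $\operatorname{diam}_R\Delta<\infty$, and there is a constant $C$ such that*
$$\|\gamma u\|_\infty\le C\,\mathcal E_1(u)^{1/2},\qquad u\in\mathcal R.\tag{3}$$

*Proof.* Suppose that some $\gamma u$ is unbounded, say from above. Choose points $t_k$ in the support of its law with $t_{k+1}\ge t_k+1$. There is a $1$-Lipschitz $g:\mathbb R\to[0,1]$ such that $\{g(t_k)\}$ is dense in $[0,1]$. Then $g\circ u$ violates (c). So $\gamma$ maps $\mathcal R$ into $L^\infty$. Its graph is closed by Lemma 2.2(2), and (3) follows.

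Suppose that the diameter is infinite. By scaling, truncation and Lemma 2.2(3), there are $h_n=\mathbf E_\cdot[\gamma h_n]$ such that $0\le h_n\le1$, $\mathcal E(h_n)\to0$, and $\hat h_n$ takes both values $0$ and $1$.

A subsequence converges weakly in $\mathcal R$ to a function of zero energy, which is a constant $c$. By (3), $\hat h_n\to c$ pointwise on $\Delta$. Let $\omega$ be the probability measure on $\Delta$ representing $\mathbf E_m$. Jensen's inequality and bounded convergence give
$$\|h_n-c\|_2^2\le\mathbf E_m|\gamma h_n-c|^2=\int|\hat h_n-c|^2\,d\omega\to0.$$
Thus $\mathcal E_1(h_n-c)\to0$. By (3), $\hat h_n\to c$ uniformly, a contradiction. ∎

### Proof of Theorem A

**(a)⇒(b)** is immediate.

**(b)⇒(c), and the wild case.** Suppose that $\hat h(\Delta)=[0,1]$ for some $h\in\mathcal R_b$. Apply Lemma 3.1 with $K=[0,1]$, $\pi=\hat h$, $\mathcal G=H^1(0,1)$ and $\mathcal K(g)=\beta\int g'^2$. Then $h\in\mathcal D$, $g_h(t)=t$, and $Q(h)=\mathcal E(h)+\beta$. So (b) fails, and we obtain the stated extensions.

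**(c)⇒(d).** Suppose that $L=\hat u(\Delta)$ has positive measure. The Lipschitz function $g(t)=|L\cap(-\infty,t]|/|L|$ maps the compact set $L$ onto $[0,1]$. So $g\circ u$ violates (c).

**(d)⇒(a), and the tame case.** Assume (d). Then (c) holds, and hence so does (3). Since $\mathcal R$ is separable, so is $C(\Delta)$, and $\Delta$ is metrizable. The functions $\hat u$ separate points and have totally disconnected ranges, so $\Delta$ is totally disconnected.

Let $(Q,\mathcal D)$ be admissible. Fix $u\in\mathcal D_b$ and put $L=\hat u(\Delta)$, a compact null set.

*Step 1: there is no boundary energy.* Let $g=\operatorname{dist}(\cdot,L)$. Then $|g'|=1$ almost everywhere. Also $\gamma(g\circ u)=0$, so $g\circ u\in\mathcal F$. Applying (F3) to both forms gives
$$Q(u)=Q(g\circ u)=\mathcal E(g\circ u)=\mathcal E(u).$$
By truncation, $Q=\mathcal E$ on $\mathcal D$. In particular, $\mathcal D$ is closed in $\mathcal R$.

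*Step 2: clopen sets determine the domain.* Let
$$\mathfrak A(\mathcal D)=\{A\subset\Delta\text{ clopen}:\varphi_A\in\mathcal D\}.$$
This is a Boolean algebra, by Lemma 2.2(1) and because $\mathcal D_b$ is a unital algebra containing $\mathcal F_b$. We claim that
$$\mathcal D=\overline{\operatorname{span}}\big(\mathcal F\cup\{\varphi_A:A\in\mathfrak A(\mathcal D)\}\big).\tag{4}$$

Let $L_n$ be the closed $1/n$-neighbourhood of $L$, and put
$$g_n(t)=\int_0^t1_{\mathbb R\setminus L_n}(r)\,dr,\qquad u_n=g_n\circ u\in\mathcal D_b.$$
Then $\|u-u_n\|_\infty\le|L_n|\to0$. By (F3), $\mathcal E(u-u_n)=\Gamma(u)(\{u\in L_n\})\to0$.

The set $L_n$ has finitely many components, so $\hat u_n$ takes finitely many values. The indicator of each level set of $\hat u_n$ is a Lipschitz function of $\hat u_n$. By Lemma 2.2(1), these level sets belong to $\mathfrak A(\mathcal D)$, and
$$u_n-\sum_tt\,\varphi_{\{\hat u_n=t\}}\in\mathcal F.$$
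This proves (4). So an extension is determined by $\mathfrak A(\mathcal D)$.

*Step 3: every Boolean subalgebra occurs.* The first equality in (1) follows from (3) and truncation. It shows that $\mathfrak A(\mathcal D^\Pi)$ is the algebra $\mathfrak A_\Pi$ of saturated clopen sets. The second equality then follows from (4).

By Stone duality, $\Pi\mapsto\mathfrak A_\Pi$ is a bijection from profinite partitions onto Boolean algebras of clopen sets. Explicitly, injectivity follows from the definition of profinite. Given an algebra $\mathfrak A$, let $\Pi$ identify the points that $\mathfrak A$ does not separate. If $A\in\mathfrak A_\Pi$, $a\in A$ and $b\notin A$, then some member of $\mathfrak A$ contains $a$ but not $b$. Compactness of $\Delta\setminus A$, and then of $A$, gives $A\in\mathfrak A$. So $\mathfrak A_\Pi=\mathfrak A$.

Together with Step 2, this proves the asserted bijection, and hence (a).

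Finally, let $\Pi$ be profinite and let $S$ be chosen for $\mathcal D^\Pi$ as in Proposition 2.1. By (3), the fibres of $a\mapsto(\hat s(a))_{s\in S}$ are exactly the blocks. Hence $\Delta_S\cong\Delta/\Pi$, and Lemma 2.3 gives the state space. ∎

### Proof of Corollary B

If $\Delta$ is finite, then (d) holds and every partition is profinite. In general there are at most $2^{\aleph_0}$ extensions, since each is determined by a resolvent operator on a separable Hilbert space. Theorem A provides that many in the wild case.

If $X$ is tame and $\Delta$ is infinite, then $\Delta$ contains disjoint nonempty clopen sets $A_1,A_2,\dots$. The Boolean algebras generated by $\{A_j:j\in J\}$, for $J\subset\mathbb N$, are pairwise distinct. ∎

## 4. Proof of Theorem C

We first check the triangle inequality for $R$. We may assume that $R(a,c)$ and $R(c,b)$ are finite. For $t=\hat u(c)$, we have $\mathcal E(u\wedge t)+\mathcal E(u\vee t)=\mathcal E(u)$. Therefore
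$$\hat u(b)-\hat u(a)\le\sqrt{R(a,c)\mathcal E(u\wedge t)}+\sqrt{R(c,b)\mathcal E(u\vee t)}\le\sqrt{(R(a,c)+R(c,b))\,\mathcal E(u)}.$$

### Part 1

Fix $u\in\mathcal R_b$. By (F3), the image of $1_{E\setminus U_k}\Gamma(u)$ under $u$ has a density $\rho_k$. These densities decrease, and $\int\rho_k\to0$. Let $T$ be the set of $t\in\mathbb R$ that are Lebesgue points of every $\rho_k$ and satisfy $\rho_k(t)\to0$. Its complement is null.

Let $a,b\in\Delta$ with $R(a,b)<\infty$ and $\hat u(a)\ne\hat u(b)$. Let $I$ be the closed interval between these two values. Put
$$w=\big((u\vee\min I)\wedge\max I\big)-\min I,\qquad v=(1-\psi_k)w.$$
Then $\hat v=\hat w$ and $0\le w\le|I|$. The product rule gives
$$\mathcal E(v)\le2\int_I\rho_k+2|I|^2\mathcal E(\psi_k).$$
Since $|I|^2\le R(a,b)\mathcal E(v)$, we obtain
$$|I|\le2R(a,b)\Big(\frac1{|I|}\int_I\rho_k+|I|\,\mathcal E(\psi_k)\Big).\tag{5}$$

Fix $\varepsilon>0$. Let $T_j$ be the set of $t\in T$ such that
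$$|\hat u(a)-\hat u(b)|\le\varepsilon R(a,b)\quad\text{whenever }\hat u(a)=t\text{ and }R(a,b)\le1/j.$$
Then $T_j\uparrow T$. Indeed, given $t\in T$, choose $k$ with $\rho_k(t)<\varepsilon/4$, and use (5) together with $|I|^2\le\mathcal E(u)/j$.

Let $B\subset\Delta$ have $\mathcal H^1(B)<\infty$, and cover it by sets $B_i$ of diameter at most $1/j$. Each set $\hat u(B_i)\cap T_j$ has diameter at most $\varepsilon\operatorname{diam}B_i$. Hence
$$|\hat u(B)\cap T_j|\le\varepsilon\,\mathcal H^1(B).$$
Lebesgue outer measure is continuous along increasing sequences. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $|\hat u(B)|=0$. A countable union of such sets $B$ covers $\Delta$, so (d) holds. ∎

### Part 2

We use the method of Hunt–Kaloshin and Ott–Hunt–Kaloshin [HK, OHK], who build random linear functionals from finite-dimensional approximations of a set. The exponent corresponds to their Hilbert space dimension bound. We need an image of positive measure, and give a direct Gaussian argument.

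Suppose that $X$ is tame. By Lemma 3.2, $r=\operatorname{diam}_R\Delta<\infty$. Suppose also that $K$ satisfies the dimension inequality.

By (3), there are $k_a\in\mathcal R$ with $\hat u(a)=\mathcal E_1(u,k_a)$ for all $u\in\mathcal R$. In the norm of $\mathcal R$,
$$\frac{R(a,b)}{1+r}\le\|k_a-k_b\|^2\le R(a,b).\tag{6}$$
The upper bound follows from $\mathcal E\le\mathcal E_1$ and truncation. For the lower bound, take $u\in\mathcal R_b$ with $\mathcal E(u)\le1$, subtract $\hat u(a)$, and truncate at $\pm\sqrt r$. This preserves differences of boundary values and gives a function with $\mathcal E_1\le1+r$.

Choose $t>\overline{\dim}_BK$ and $p$ with $1+t<2p<2\dim_HK$. Frostman's lemma for compact metric spaces [Mat, Chapter 8] gives a probability measure $\nu$ on $K$ with
$$\iint R(a,b)^{-p}\,d\nu(a)\,d\nu(b)<\infty.$$

For $n\ge1$, take a $4^{-n}$-net of $K$ with at most $C4^{nt}$ points. Let $V_n$ be the span of the corresponding vectors $k_a$. By (6), $\operatorname{dist}(k_a,V_n)\le2^{-n}$ for every $a\in K$.

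Let $\xi_n$ be independent standard Gaussian vectors in $V_n$, and put
$$u=\sum_{n\ge1}2^{-(2p-1)n}\xi_n.$$
Since $\sum4^{-(2p-1)n}\dim V_n<\infty$, the series converges a.s. in $\mathcal R$.

Let $a\ne b$ be in $K$, and put $\delta=\|k_a-k_b\|\le\sqrt r$. Let $n$ be the least positive integer with $2^{-n}\le\delta/4$. Then $2^{-n}\ge c\delta$, with $c>0$ independent of $a,b$. The projection of $k_a-k_b$ onto $V_n$ has norm at least $\delta-2\cdot2^{-n}\ge\delta/2$. So the centered Gaussian variable $\hat u(a)-\hat u(b)$ has standard deviation at least
$$2^{-(2p-1)n}\delta/2\ge c'R(a,b)^p.$$
Consequently $\mathbb P(|\hat u(a)-\hat u(b)|\le1/j)\le C j^{-1}R(a,b)^{-p}$. By Fubini and Fatou, some $u\in\mathcal R$ satisfies
$$\liminf_{j\to\infty}\ j\,(\nu\otimes\nu)\{(a,b):|\hat u(a)-\hat u(b)|\le1/j\}<\infty.\tag{7}$$

Let $M_j$ be the number of intervals $[i/j,(i+1)/j)$ that meet $\hat u(\Delta)$. By Cauchy–Schwarz, the measure in (7) is at least $1/M_j$. But $\hat u(\Delta)$ is compact and null, by (d) applied to a truncation of $u$. Hence $M_j=o(j)$, contradicting (7). ∎

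Parts 1 and 2 give the assertion about Ahlfors regular boundaries.

### Part 3

Consider a rooted metric tree in which each vertex of generation $n-1$ has $b_n\ge2$ children, joined to it by edges of length $\ell_n$. Put $N_n=b_1\cdots b_n$, and assume that $r_n=\sum_{k>n}\ell_k<\infty$. Let $m$ have positive constant density on each edge. Let $\mathcal E(u)=\int|u'|^2$, and let $\mathcal F$ be the closure of the compactly supported finite-energy functions.

In the path metric $d$, we have $|u(x)-u(y)|^2\le d(x,y)\mathcal E(u)$. So the form is transient, functions in $\mathcal R$ extend continuously to the compact space of ends, and functions in $\mathcal F$ vanish there.

The process converges to an end. The indicator of each cylinder of ends is the boundary value of a function in $\mathcal R\setminus\mathcal F$. By Lemma 2.2(1), every cylinder has positive probability. Hence $\Delta$ is the space of ends. Testing with functions that are linear on a geodesic and locally constant off it shows that $R=d$.

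(For example, with $b_n=b$ and $\ell_n=\tau^n$, $0<\tau<1$, parts 1 and 2 show that the tree is tame exactly when $b\tau\le1$.)

Now put $\lambda=t/s>1$, and choose
$$r_n=\exp(-\lambda^n),\qquad b_n=\big\lceil\exp\big(s(\lambda^n-\lambda^{n-1})\big)\big\rceil.$$
Then $\log N_n=s\lambda^n+O(n)$. Every set of at least two ends has diameter $2r_n$ for some $n$, and lies in one of the $N_n$ cylinders of that diameter. Covering by cylinders, and using the uniform measure for the lower bound on $\dim_H$, gives
$$\dim_H\Delta=\lim\frac{\log N_n}{\lambda^n}=s,\qquad\overline{\dim}_B\Delta=\lim\frac{\log N_{n+1}}{\lambda^n}=t.$$

Suppose that the tree is wild. Take $u$ with $\hat u(\Delta)=[0,1]$, and put $M=\mathcal E(u)$. Delete from $(0,1)$ the values of $u$ at the vertices of generation at most $n$. Let $\mathcal I_n$ be the family of remaining open intervals, and put
$$W_n=\sum_{I\in\mathcal I_n}|I|^2.$$
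There are at most $2N_n$ intervals, so $1/(2N_n)\le W_n\le1$.

The midpoint of $I\in\mathcal I_n$ is the value of $u$ at some end. The generation-$n$ ancestor of that end is at distance $r_n$ from it and has its value outside $I$. Cauchy–Schwarz along the ray gives $|I|^2/4\le r_n\int_{\{u\in I\}}|u'|^2$. Summing over $I$,
$$W_n\le4Mr_n.\tag{8}$$

Let $k_I$ be the number of generation-$(n+1)$ vertices with values in the middle half of $I$. The edge from each of them to its parent has energy at least $|I|^2/(16r_n)$. Hence
$$\sum_Ik_I|I|^2\le16Mr_n.\tag{9}$$

These vertices cut the middle half of $I$ into at most $k_I+1$ pieces, so $W_{n+1}\ge\sum_I|I|^2/(4(k_I+1))$. By Cauchy–Schwarz, (8) and (9),
$$W_n^2\le\Big(\sum_I\frac{|I|^2}{k_I+1}\Big)\Big(\sum_I(k_I+1)|I|^2\Big)\le80Mr_nW_{n+1}.$$

Thus $w_n=-\log W_n\ge0$ satisfies $2w_n\ge w_{n+1}+\lambda^n-C$ for some $C\ge0$. Iterating,
$$\sum_{k\ge0}2^{-k-1}\lambda^{n+k}-C\le w_n\le\log(2N_n)=s\lambda^n+O(n).$$
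This forces $\lambda<2$ and $s(2-\lambda)\ge1$, that is, $2s\ge1+t$. Since $2s<1+t$, the tree is tame. ∎

## 5. Proof of Theorem D

Let $\phi_n=\min(1,\theta_nx_d/a_n)$ on $C_n$, and $\phi_n=0$ elsewhere in $D$. Direct integration gives
$$\mathcal E(\phi_n)\le C\kappa_n.\tag{10}$$
The function $\phi_n(1-\phi_n)$ has bounded support, so it lies in $\mathcal F$. Also $\phi_n\phi_k=0$ for $n\ne k$, and $\phi_n\notin\mathcal F$ because $c_n(\phi_n)=1$. Hence the $\gamma\phi_n$ are indicators of disjoint events of positive probability.

**Boundary values.** Fix $u\in\mathcal R_b$, and write $c_n=c_n(u)$ and $c_\infty=c_\infty(u)$. Put $u^*(x)=u(x',-|x_d|)$. Then $u^*-c_\infty$ is a bounded element of $H^1_e(\mathbb R^d)$, so its restriction to $D$ lies in $\mathcal F$.

Since $u-u^*$ vanishes on $H$, the functions $w_n=(u-u^*)1_{C_n}$ lie in $\mathcal R_b$. Moreover $\sum\mathcal E(w_n)<\infty$, and $u-u^*=\sum w_n$ in $\mathcal R$.

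Put $y_n=w_n-(c_n-c_\infty)\phi_n$. On $C_n$,
$$y_n=(u-c_n)-(u^*-c_\infty)+(c_n-c_\infty)(1-\phi_n)\in H^1_e(C_n).$$
Choose uniformly bounded $f_j\in H^1(C_n)$, each of bounded support, converging to $y_n$ a.e. and in Dirichlet norm. The functions
$$y_{n,j}=(1-\phi_n)y_n+\phi_nf_j$$
have bounded support and vanish off $C_n$. They are bounded in $\mathcal F$ and converge to $y_n$ in $L^2(m)$, hence weakly in $\mathcal R$. So $y_n\in\mathcal F$, and Lemma 2.2 gives
$$\gamma u=c_\infty+\sum_n(c_n-c_\infty)\,\gamma\phi_n\quad\text{a.s.}\tag{11}$$

**A conductance estimate.** Parametrize $C_n$ by
$$\Psi_n(y,z)=\big((p_n+q_nz)e_1+(a_n+\theta_nz)y,\ z\big),\qquad y\in\mathbb R^{d-1},\ |y|<1,\ z\ge0.$$
The Jacobian is $(a_n+\theta_nz)^{d-1}$. Since $\sum\theta_n<\infty$, the derivative $\partial_z\Psi_n$ is bounded uniformly in $n$.

Let $\Lambda_nv$ be the average over $y$ of $\int_0^\infty\partial_z(v\circ\Psi_n)\,dz$. By Cauchy–Schwarz,
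$$|\Lambda_nv|^2\le C\,\mathcal E(v)\int_0^\infty(a_n+\theta_nz)^{1-d}\,dz=C'\kappa_n^{-1}\mathcal E(v).$$
Each $y_{n,j}$ has bounded support and zero trace on the base of $C_n$, so $\Lambda_ny_{n,j}=0$. By weak convergence, $\Lambda_ny_n=0$. Since $\Lambda_n\phi_n=1$, we get $\Lambda_nw_n=c_n-c_\infty$. Therefore
$$\sum_n\kappa_n(c_n-c_\infty)^2\le C'\sum_n\mathcal E(w_n)<\infty.\tag{12}$$

**Part 1.** If $\inf\kappa_n>0$, then (12) gives $c_n(u)\to c_\infty(u)$ for every $u\in\mathcal R_b$. Every eventually constant sequence occurs, by taking linear combinations of $1$ and the $\phi_n$. By (11), the closure of $\gamma\mathcal R_b$ is the algebra of convergent sequences.

Thus $\Delta$ is the one-point compactification $\mathbb N\cup\{\infty\}$, and $\hat u(n)=c_n(u)$. Since $\Delta$ is countable, (d) holds. The identity $\hat u(n)=c_n(u)$ extends to all $u\in\mathcal R$, because $u-u^{(k)}\in\mathcal F$ for large $k$.

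The clopen sets are the finite subsets of $\mathbb N$ and their complements. So a partition is profinite exactly when every block not containing $\infty$ is finite. Theorem A now gives the result.

**Part 2.** Choose $n_1<n_2<\cdots$ with $\sum\kappa_{n_k}<\infty$. Choose $z_0\in K$ and a dense sequence $(z_k)_{k\ge1}$ in $K$. For $g\in C(K)$, (10) shows that
$$u_g=g(z_0)+\sum_k\big(g(z_k)-g(z_0)\big)\phi_{n_k}\in\mathcal R_b.$$
Its boundary value is $g(z_k)$ on the event $\{\gamma\phi_{n_k}=1\}$, and $g(z_0)$ off these events.

Hence $g\mapsto\hat u_g$ is an injective unital homomorphism $C(K)\to C(\Delta)$. It therefore has the form $g\mapsto g\circ\pi$ for a continuous surjection $\pi:\Delta\to K$. Lemma 3.1 gives the required extension, and every $g\in\mathcal G$ occurs as a boundary value. Taking $K=[0,1]$ and $g(t)=t$ shows that $X$ is wild. ∎

For example, take $d=3$, $\theta_n=n^{-2}$ and $a_n=n^\alpha$ with $\alpha\ge0$. Partitions classify the extensions exactly when $\alpha\ge2$.
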